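\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\ee}{\mathsf{e}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Boussinesq's equation: saturation of the instability]{Boussinesq's equation for water waves: \\ nonlinear saturation of the instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the ill-posed Boussinesq equation on the line. Its long-time behavior has so far been understood only when the unstable high-frequency modes vanish identically, and exponential growth has been expected otherwise. We prove an a priori bound for all global Schwartz class solutions, with no spectral assumption, which shows that the nonlinearity arrests the instability: if the unstable modes occupy a bounded range of frequencies, then $\sup_x|u(x,t)|=O(t^{2/3})$. The exponent $2/3$ is sharp, even for arbitrarily small data. In fact, a generic solution made up of unstable modes from a given band attains this rate along a sequence of times, and its translates approximate every soliton and every multi-breather. We also prove that nonzero unstable modes of bounded frequency prevent decay along every ray in the $xt$-plane.
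\end{abstract}

\maketitle

\section{Introduction}

One of the oldest models for long waves on shallow water is the Boussinesq equation \cite{B1872}
\begin{align}\label{boussinesq}
u_{tt} = u_{xx} + (u^2)_{xx} + u_{xxxx}.
\end{align}
It has multi-soliton solutions \cite{H1973} and a Lax pair \cite{Z1974}, but it is ill-posed: in the linearized equation, a Fourier mode of frequency $\xi>1$ is amplified by the factor $e^{t\gamma(\xi)}$, where
$$\gamma(\xi):=\xi\sqrt{\xi^2-1}.$$
Deift \cite{D2008} asked for the long-time behavior of solutions with general initial data.

Charlier and Lenells \cite{CLmain} built an inverse scattering theory for \eqref{boussinesq}, extending the work \cite{DTT1982} on the equation without the term $u_{xx}$. They found that the instability is carried by a well-defined part of the scattering data, the unstable nonlinear Fourier modes. Assuming that these modes \emph{vanish identically}, they obtained asymptotic formulas in ten sectors of the $xt$-plane, see e.g.\ \cite{CLmain, CLV}, as well as soliton resolution outside some transition zones \cite{CLres}. However, the vanishing of the unstable modes is a condition of infinite codimension even among global solutions. When it fails, the known results concern existence and finite-time blow-up \cite{CLmain, C2024}. As far as we know, there is no bound on the amplitude of the remaining global solutions for large times. They have been expected to grow exponentially, see \cite[Section 1.3]{CLmain} and \cite[Section 1.1]{CLres}.

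This paper is about these remaining solutions. We show that exponential growth of the scattering data does not lead to exponential growth of $u$. If the unstable modes are confined to a bounded range of frequencies, then $\|u(\cdot,t)\|_{L^\infty}=O(t^{2/3})$, whatever their size, and the exponent is optimal. On the other hand, such modes destroy the asymptotic picture of \cite{CLmain, CLV, CLres} in every sector: there is no ray along which the solution decays, and a single solution with small data can come arbitrarily close, at arbitrarily late times, to every solitary wave.

The closest results that we know of concern other equations. For the focusing NLS equation, the nonlinear stage of the modulational instability was described in \cite{BM2017}. For KdV, the Herglotz property of the Weyl functions gives uniform bounds on generalized reflectionless potentials \cite{L1985, M1991}, see also \cite{K2018}. We use a Herglotz function too. For a third-order operator, however, it controls only one of the three sheets of the spectral curve. The other two are reached by a Phragm\'en--Lindel\"of argument, and this is where the exponent $2/3$ comes from.

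\section{Main results}\label{mainsec}

As in \cite{CLmain}, we write \eqref{boussinesq} as the system
\begin{align}\label{system}
u_t=v_x, \qquad v_t=(u+u^2+u_{xx})_x.
\end{align}
A \emph{global Schwartz class solution} is a smooth real-valued solution $(u,v)$ of \eqref{system} on $\R\times[0,\infty)$ such that $u(\cdot,t)$ and $v(\cdot,t)$ are bounded in the Schwartz space $\mathcal{S}(\R)$ for $t$ in bounded sets. We denote its initial data by $u_0,v_0$ and set
$$E_0:=\|u_0\|_{L^1}+\|u_0'\|_{L^1}+\|v_0\|_{L^1}.$$

\subsection{Definition of $b$}
Let $D:=-i\partial_x$ and $P(z):=z^3-\frac z4$. The Lax operator of \eqref{system} is
\begin{align}\label{Ldef}
L=P(D)-\frac{uD+Du}{4}-\frac{v}{4\sqrt3}=P(D)-\frac u2D+\frac{iu_x}{4}-\frac{v}{4\sqrt3}.
\end{align}
The polynomial $P$ maps neither the real axis nor the positive imaginary axis to points of the upper half-plane $\C_+$. Hence, for $\lambda\in\C_+$, the equation $P(z)=\lambda$ has one root $p=p(\lambda)$ in the open first quadrant, one root $q=q(\lambda)$ in the open second quadrant, and one root in the lower half-plane. Since $3(p+q)^2+(p-q)^2=1$, we have $\im p=\im q$ exactly when $(p,q,\lambda)=(p_\xi,q_\xi,\lambda_\xi)$ for some $\xi>1$, where
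$$p_\xi:=\frac\xi2+\frac{i\sqrt{\xi^2-1}}{2\sqrt3},\qquad q_\xi:=-\overline{p_\xi},\qquad \lambda_\xi:=2i|p_\xi|^2\im p_\xi .$$
The points $\lambda_\xi$ fill the positive imaginary axis, and $\im(q-p)$ has the sign of $\re\lambda$.

At $t=0$, let $\varphi$ be the unique solution of $L\varphi=\lambda_\xi\varphi$ such that $\varphi=e^{ip_\xi x}(1+o(1))$ as $x\to+\infty$. It is given by a Volterra equation and exists for all Schwartz data. We define the \emph{unstable spectral function} $b(\xi)$, $\xi>1$, by
\begin{align}\label{bdef}
\varphi(x)=a(\xi)e^{ip_\xi x}+b(\xi)e^{iq_\xi x}+o(|e^{ip_\xi x}|),\qquad x\to-\infty.
\end{align}
In the notation of \cite{CLmain, CLV}, $b(\xi)=s_{12}(i\kappa)$, where $\xi=\frac12(\kappa+\kappa^{-1})$ and $0<\kappa<1$. Thus $b$ is the numerator of the reflection coefficient $r_1=s_{12}/s_{11}$ on the segment $(0,i)$. The flow multiplies $b(\xi)$ by $e^{t\gamma(\xi)}$. The highest frequency that has been excited by time $t$ is measured by
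$$K(t):=\inf\big\{K\ge2 \,\big|\, |b(\xi)|\le e^{-2t\xi^2}\text{ for all }\xi\ge K\big\}.$$

\subsection{Assumptions}
The asymptotic formula of \cite{CLV} rests on three assumptions: $(i)$ absence of solitons, $(ii)$ generic behavior of the spectral functions at the thresholds, and $(iii)$ $r_1=0$ on $[0,i]$, that is, $b\equiv0$. We make none of them. We call a solution \emph{band-limited} if $b(\xi)=0$ for all sufficiently large $\xi$. For such a solution $K(t)$ is bounded. By \cite[Theorems 2.6 and 2.8]{CLmain}, all data that satisfy $(i)$ and $(ii)$, and for which $b$ vanishes for large $\xi$, give rise to global Schwartz class solutions. Further global solutions are constructed in Section \ref{dressingsec}.

\subsection{Statement of the main results}
The first theorem says that the instability saturates.

\begin{theorem}[Saturation]\label{upperth}
There is an absolute constant $C$ such that every global Schwartz class solution satisfies $K(t)<\infty$ and
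\begin{align}\label{upper}
\|u(\cdot,t)\|_{L^\infty}^{3/2}+\|v(\cdot,t)\|_{L^\infty}\le C\,t\,\big(K(t)+E_0\big)^5\qquad\text{for all } t\ge1.
\end{align}
In particular, if the solution is band-limited, then
$$\|u(\cdot,t)\|_{L^\infty}=O(t^{2/3})\quad\text{and}\quad\|v(\cdot,t)\|_{L^\infty}=O(t)\qquad\text{as }t\to\infty.$$
\end{theorem}

The bound \eqref{upper} is also polynomial in $t$ if $b(\xi)=O(\exp(-\xi^{2+\alpha}))$ for some $\alpha>0$, although the linearized evolution can then grow faster than any exponential.

The second theorem shows that all bounded solutions are band-limited, and that Assumption $(iii)$ is necessary for such a solution to decay in any direction. Let
$$\mathcal{J}:=|u|+|u_x|+|u_{xx}|+|v|+|v_x|.$$

\begin{theorem}[Absence of decay]\label{rayth}
Let $(u,v)$ be a global Schwartz class solution.
\begin{enumerate}[$(a)$]
\item If $\mathcal{J}$ is bounded on $\R\times[0,\infty)$, then the solution is band-limited.
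\item If the solution is band-limited and $b\not\equiv0$, then
$$\limsup_{t\to\infty}\mathcal{J}(x_0+\zeta t,t)>0\qquad\text{for all }x_0,\zeta\in\R.$$
\end{enumerate}
\end{theorem}

Our last theorem involves the solitons
\begin{align}\label{soliton}
\tfrac32(\zeta^2-1)\sech^2\big(\tfrac12\sqrt{\zeta^2-1}\,(x-\zeta t)\big),\qquad |\zeta|>1,
\end{align}
and the multi-breathers, which are Hirota's solutions \cite{H1973} with pairs of complex conjugate parameters, see also \cite{TM1989, BZ2002, CLres}. To write them down, let
\begin{align}\label{thetadef}
\theta(z):=i(zx+\sqrt3z^2t),\qquad \ee(\lambda):=e^{\theta(q(\lambda))-\theta(p(\lambda))},
\end{align}
and note that $\ee(\lambda_\xi)=e^{-i\xi x+t\gamma(\xi)}$. Given distinct $\lambda_1,\dots,\lambda_n\in\C_+$ and $c_1,\dots,c_n\in\C$, set $(\mathsf p_j,\mathsf q_j,w_j):=(p(\lambda_j),q(\lambda_j),c_j\ee(\lambda_j))$ and $(\mathsf p_{n+j},\mathsf q_{n+j},w_{n+j}):=(\bar{\mathsf q}_j,\bar{\mathsf p}_j,-\bar w_j)$. The associated multi-breather is
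\begin{align}\label{breather}
6\,\partial_x^2\ln\det\Big(\delta_{jl}-\frac{w_l}{\mathsf q_j-\mathsf p_l}\Big)_{j,l=1}^{2n}.
\end{align}

\begin{theorem}[Sharpness and universality]\label{genericth}
Let $\mathcal I\subset(1,\infty)$ be a compact interval of positive length, and let $\mathcal D_{\mathcal I}$ be the Fr\'echet space of smooth complex-valued functions supported in $\mathcal I$. For each $b\in\mathcal D_{\mathcal I}$, there is a global Schwartz class solution $(u_b,v_b)$ with unstable spectral function $b$, and its initial data tend to $0$ in $\mathcal S(\R)$ as $b\to0$. Moreover, there is a $c=c(\mathcal I)>0$ such that the following hold for all $b$ in a dense $G_\delta$ subset of $\mathcal D_{\mathcal I}$.
\begin{enumerate}[$(a)$]
\item For both choices of sign,
$$c\le\limsup_{t\to\infty}\;t^{-2/3}\sup_{x\in\R}\big(\pm u_b(x,t)\big)<\infty.$$
\item Let $\tilde u$ be any soliton \eqref{soliton}, any multi-breather \eqref{breather}, or any of the solutions $u_\beta$ with $\beta\in C_c^\infty((1,\infty))$. Then there are $x_n\in\R$ and $t_n\to\infty$ such that $u_b(x_n+x,t_n+t)\to\tilde u(x,t)$ uniformly on compact subsets of $\R^2$.
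\end{enumerate}
\end{theorem}

\begin{remark}\upshape
The waves in Theorem \ref{genericth} are found in the region $x/t\gg1$. We do not determine the optimal growth rate for bounded $x/t$, and we do not claim that the power $5$ in \eqref{upper} is optimal. The solutions $u_b$ do not grow exponentially in any $L^r$-norm either, see Remark \ref{Lrremark}.
\end{remark}

Theorem \ref{upperth} is proved in Sections \ref{msec}--\ref{uppersec}, Theorem \ref{rayth} in Section \ref{raysec}, and Theorem \ref{genericth} in Sections \ref{dressingsec}--\ref{genericsec}.

\subsection{Notation}
\begin{enumerate}[$-$]
\item $C$ and $c$ are positive constants whose values may vary. In Sections \ref{msec}--\ref{uppersec} they are absolute.
\item $f^*(z):=\overline{f(\bar z)}$ and $z':=-\bar z$.
\item For $\lambda\in\C_+$, the roots of $P(z)=\lambda$ are labeled $z_1=p$, $z_2=q$, $z_3=-p-q$.
\item $\Omega_r:=\{z \,|\, |P(z)|>r^3\}$ and $S_r:=\partial\Omega_r$. For large $r$, the curve $S_r$ is close to the circle $|z|=r$.
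\item $\Sigma:=\{\pm p_\xi,\pm q_\xi\,|\,\xi>1\}$. It consists of four hyperbolic arcs, one in each quadrant.
\item A curve is \emph{regular} if its length inside each disk is at most a constant times the radius. We use David's theorem \cite{Da1984} in the following form: if $\Gamma_1,\Gamma_2$ are finite unions of regular curves, then the Cauchy integral over $\Gamma_1$ (or either of its boundary values) is bounded from $L^2(\Gamma_1)$ to $L^2(\Gamma_2)$, with norm controlled by the number of curves and their regularity constants.
\end{enumerate}

\section{The eigenfunction $m$}\label{msec}

Let $B:=i\sqrt3(D^2-\frac u3)$. For arbitrary smooth $u$ and $v$, the operator $L_t-[B,L]$ has order at most one, and it vanishes if and only if \eqref{system} holds \cite{Z1974}. In that case the equations
\begin{align}\label{lax}
L\psi=\lambda\psi,\qquad\psi_t=B\psi
\end{align}
have a three-dimensional space of joint solutions. In terms of $\Psi=(\psi,D\psi,D^2\psi)^T$, they read
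\begin{align}\label{laxmatrix}
\Psi_x=(\mathcal U_0(\lambda)+\mathcal U_1)\Psi,\qquad\Psi_t=(\mathcal V_0(\lambda)+\mathcal V_1)\Psi.
\end{align}
The matrices $\mathcal U_0$ and $\mathcal V_0$ are polynomial in $\lambda$. They have the eigenvectors $(1,z,z^2)^T$, $P(z)=\lambda$, with eigenvalues $iz$ and $i\sqrt3z^2$, respectively. The matrices $\mathcal U_1$ and $\mathcal V_1$ are lower triangular and independent of $\lambda$, and their entries are linear in $u,u_x,u_{xx},v,v_x$. If $L\psi=\lambda\psi$ and $L\chi=\bar\lambda\chi$, then
$$\langle\psi,\chi\rangle:=D^2\psi\,\bar\chi+D\psi\,\overline{D\chi}+\psi\,\overline{D^2\chi}-\big(\tfrac14+\tfrac u2\big)\psi\bar\chi$$
does not depend on $x$.

For large $z$, another root of $P(\cdot)=P(z)$ has the same imaginary part as $z$ if and only if $z\in\Sigma$, and this root is then $z'$. The $+$ side of $\Sigma$ is by definition the side on which the continuation of this root has larger imaginary part than $z$. We now recall the construction of the Beals--Coifman eigenfunctions \cite{BC1984, BDT1988}. We need them only for large $z$, and this is why no spectral assumptions are required.

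\begin{lemma}\label{mlemma}
Let $(u,v)$ be a global Schwartz class solution and let $R_0:=C_0(1+E_0)$, where $C_0$ is a large absolute constant. There is a function $m(z)=m(x,t,z)$, analytic in $\Omega_{R_0}\setminus\Sigma$ with continuous boundary values $m_\pm$ on $\Sigma$, such that $\psi(z):=e^{\theta(z)}m(z)$ solves \eqref{lax} with $\lambda=P(z)$, and such that the following hold.
\begin{enumerate}[$(a)$]
\item $|z^{-j}(D+z)^jm(x,0,z)-1|\le CE_0/|z|$ for $x\in\R$ and $j=0,1,2$.
\item There is a function $\rho$, independent of $x$ and $t$, such that
\begin{align}\label{jump}
\psi_+(z)-\psi_-(z)=\rho(z)\psi_-(z'),\qquad z\in\Sigma\cap\Omega_{R_0}.
\end{align}
Moreover, $|\rho|\le1$ and $\frac12|b(\xi)|\le|\rho(\pm p_\xi)|\le2|b(\xi)|$.
\item Fix $t\ge0$. Then $z^{-j}(D+z)^jm\to1$ as $z\to\infty$, uniformly in $x$, for $j=0,1,2$. For all large $\lambda\in\C_+\setminus i\R$,
\begin{align}\label{biorth}
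\langle\psi(z_j),\psi(\bar z_l)\rangle=P'(z_j)\delta_{jl}.
\end{align}
Furthermore, $K(t)<\infty$ if $t>0$.
\item For fixed $x$ and $t$, the function $h:=mm^*$ satisfies
\begin{align}\label{hexp}
h(z)=1-\frac{u(x,t)}{6z^2}-\frac{v(x,t)}{6\sqrt3z^3}+O(z^{-4}),\qquad z\to\infty.
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Let first $t=0$. Put $V_z:=-\frac u2(D+z)+\frac{iu_x}4-\frac v{4\sqrt3}$ and
$$g_z(x):=i\sum_{P(w)=P(z)}\frac{e^{i(w-z)x}}{P'(w)}\,\sigma_w(x),\qquad\sigma_w:=\begin{cases}1_{(0,\infty)},&\im w>\im z,\\-1_{(-\infty,0)},&\im w\le\im z.\end{cases}$$
This is a fundamental solution of $P(D+z)-P(z)$, and $|(D+z)^jg_z|\le C|z|^{j-2}$ for $j=0,1,2$. The operator $f\mapsto g_z*(V_zf)$ therefore has norm at most $CE_0/|z|$ with respect to $\|f\|_{L^\infty}+|z|^{-1}\|(D+z)f\|_{L^\infty}$. We define $m$ as the solution of
\begin{align}\label{inteq}
m=1-g_z*(V_zm).
\end{align}
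The Neumann series yields $(a)$, the analyticity, and the continuity of the boundary values. It also shows that $m\to1$ as $x\to+\infty$ if $z\notin\Sigma$. For $t>0$, we define $\psi$ by solving \eqref{lax}. The fundamental matrix of \eqref{laxmatrix} is entire in $\lambda$, so analyticity is preserved, and it is enough to prove \eqref{jump} at $t=0$.

On $\Sigma$, we have $g_{z,+}-g_{z,-}=ie^{i(z'-z)x}/P'(z')$ and $g_{z,-}=e^{i(z'-z)x}g_{z',-}$. Subtracting the two boundary values of \eqref{inteq}, we find that $e^{-i(z'-z)x}(m_+(z)-m_-(z))$ solves the equation for $m_-(z')$ with $1$ replaced by
$$\rho(z):=-\frac{i}{P'(z')}\int_\R e^{-i(z'-z)x}V_zm_+(z)\,dx.$$
This gives \eqref{jump} and $|\rho|\le1$. For $z\in\Sigma$, equation \eqref{inteq} also shows that $m_-(z)\to1$ as $x\to+\infty$, and that
$$m_+(z)=\alpha_+(z)+o(1),\qquad m_-(z)=\alpha_-(z)+\mathrm{const}\cdot e^{i(z'-z)x}+o(1),\qquad x\to-\infty,$$
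where $|\alpha_\pm-1|\le\frac12$. These formulas can be differentiated twice. In particular, $\psi_-(p_\xi)=\varphi$. Let us drop the subscript $\xi$. Comparing the coefficients of $e^{iqx}$ at $-\infty$ in \eqref{jump}, we get $b+\rho(p)\alpha_-(q)=0$. Evaluating $\langle\varphi,\psi_+(-p)\rangle$ at $\pm\infty$, with the help of \eqref{jump} and $-p=\bar q$, we get $\overline{\rho(-p)}P'(p)=b\,\overline{\alpha_+(-p)}P'(q)$. Since $|P'(p)|=|P'(q)|$, this proves $(b)$.

Let $T>0$. For $|z|$ large, \eqref{inteq} has a solution $\tilde m$ at each time $t\in[0,T]$, and $\tilde m$ is $C^1$ in $t$. Suppose that $P(z)\notin i\R$. Then $\chi:=(\partial_t-B)(e^\theta\tilde m)$ satisfies $L\chi=P(z)\chi$, while $e^{-\theta}\chi$ is bounded in $x$ and tends to $0$ at $+\infty$. The three solutions $e^{\theta(w)}\tilde m(w)$, $P(w)=P(z)$, have distinct exponential rates in $x$, and so $\chi=0$. Hence $\tilde m=m$, which gives the first claim in $(c)$. To obtain \eqref{biorth}, let $x\to+\infty$ if $j=l$, and let $x$ tend to the end at which $e^{i(z_j-z_l)x}$ decays if $j\ne l$. Applying the bound $|\rho|\le1$ to the data at time $3t$, we find that $|\rho(p_\xi)|e^{3t\gamma(\xi)}\le1$ for large $\xi$. Thus $K(t)<\infty$.

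The equation $(P(D+z)-P(z)+V_z)m=0$ has a formal solution $1+\sum_{j\ge1}m_jz^{-j}$ with $\partial_xm_j\in\mathcal S(\R)$ and $m_j(+\infty)=0$. Its truncation at order $n$ satisfies \eqref{inteq} up to $O(z^{-n-1})$. The series is therefore an asymptotic expansion of $m$, uniform up to $\Sigma$, which can be differentiated twice in $x$. Let $k:=D\psi/\psi$. The equation $L\psi=P(z)\psi$ and the case $j=l$ of \eqref{biorth} become
\begin{align*}
&k^3+3kDk+D^2k-\big(\tfrac14+\tfrac u2\big)k+\tfrac{iu_x}4-\tfrac v{4\sqrt3}=P(z),\\
&h\,\big(k^2+kk^*+(k^*)^2+Dk+(Dk)^*-\tfrac14-\tfrac u2\big)=P'(z).
\end{align*}
The first identity gives $k=z+\frac u{6z}+\big(\frac v{12\sqrt3}+\frac{iu_x}{12}\big)z^{-2}+O(z^{-3})$. The factor multiplying $h$ in the second is then $P'(z)+\frac u2+\frac v{2\sqrt3z}+O(z^{-2})$, and \eqref{hexp} follows.
\end{proof}

The proof of Theorem \ref{upperth} proceeds as follows. Since $L$ is self-adjoint, $h$ is under control wherever $\lambda=P(z)$ is real. Since the time evolution is entire in $\lambda$, this control propagates to a bound $|h|\lesssim e^N$ on a fixed circle, with $N$ proportional to $t$. By the Phragm\'en--Lindel\"of principle in the half-planes $\pm\im\lambda>0$, the factor $e^N$ has disappeared when $|\lambda|\sim N$, that is, when $|z|\sim N^{1/3}$. Cauchy's estimates and \eqref{hexp} then give $|u|\lesssim N^{2/3}$.

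\section{The Green's function}\label{greensec}

In this section and the next, we fix $(x,t)$ and set
$$A:=\max\big\{\|u(\cdot,t)\|_{L^\infty}^{1/2},\ \|v(\cdot,t)\|_{L^\infty}^{1/3}\big\},\qquad H(z):=\frac{h(z)}{P'(z)}.$$

\begin{lemma}\label{locallemma}
Let $M:=C_1(1+A+|\lambda|^{1/3})$, where $C_1$ is a large absolute constant. If $L\psi=\lambda\psi$ on $[x,x+M^{-1}]$, then
$$\sum_{j=0}^2M^{-2j}|D^j\psi(x)|^2\le CM\int_x^{x+1/M}|\psi(y)|^2dy.$$
\end{lemma}

\begin{proof}
Let $w:=\frac18+\frac u4$ and $Y:=(\psi,M^{-1}D\psi,M^{-2}(D^2\psi-w\psi))$. As functions of $s=M(y-x)\in[0,1]$, the components of $Y$ obey
$$-iY_0'=Y_1,\qquad-iY_1'=Y_2+\frac w{M^2}Y_0,\qquad-iY_2'=\frac{\lambda+\frac{v}{4\sqrt3}}{M^3}Y_0+\frac w{M^2}Y_1.$$
Hence $Y_0(s)$ differs from $Y_0(0)+isY_1(0)-\frac{s^2}2Y_2(0)$ by at most $CC_1^{-2}|Y(0)|$. The $L^2(0,1)$-norm of this polynomial is at least $c|Y(0)|$, and the lemma follows.
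\end{proof}

\begin{lemma}\label{greenlemma}
There is an analytic function $G:\C_+\to\C_+$ such that
\begin{align}\label{Gbound}
|G(\lambda)|\le C\,\frac{1+A+|\lambda|^{1/3}}{\im\lambda}.
\end{align}
It extends continuously to all real $\lambda$ with $|\lambda|>R_0^3$. For such $\lambda$, every root $z$ of $P(z)=\lambda$ satisfies $|H(z)|\le2|G(\lambda)|$, and the real root satisfies $H(z)=2\im G(\lambda)$.
\end{lemma}

\begin{proof}
The operator $L$ is self-adjoint in $L^2(\R)$ with domain $H^3(\R)$, and its resolvent maps $H^{-1}(\R)$ to $H^2(\R)$. Let $\phi:=(L-\lambda)^{-1}\delta_x$ and $G(\lambda):=\phi(x)$. Then $G$ is analytic and $\im G=\im\lambda\,\|\phi\|_{L^2}^2>0$. By Lemma \ref{locallemma}, $|G|^2\le CM\|\phi\|_{L^2}^2\le CM|G|/\im\lambda$, which is \eqref{Gbound}.

Let $\lambda\in\C_+\setminus i\R$ be large. By \eqref{biorth}, the solution with Cauchy data $\Psi(x)=(0,0,1)^T$ is $\sum_j\phi_j$, where $\phi_j(y):=\psi(y,t,z_j)\overline{\psi(x,t,\bar z_j)}/P'(z_j)$. The functions $\phi_1,\phi_2$ decay at $+\infty$, and $\phi_3$ decays at $-\infty$. Thus $\phi=i(\phi_1+\phi_2)$ for $y>x$ and $\phi=-i\phi_3$ for $y<x$. Setting $y=x$, we obtain
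\begin{align}\label{GH}
H(z_1)+H(z_2)+H(z_3)=0,\qquad H(z_3)=iG(\lambda).
\end{align}
By analytic continuation in each quadrant, \eqref{GH} holds for all $\lambda\in\C_+\setminus i\R$ with $|\lambda|>R_0^3$. When $\lambda$ becomes real, the roots are $z_3$, $\bar z_3$, and a real number $z$. Since $H^*=H$, we get $|H(z_3)|=|H(\bar z_3)|=|G|$ and $H(z)=-2\re H(z_3)=2\im G$.
\end{proof}

\section{Upper bound for $u$}\label{uppersec}

Let $t\ge1$ and $R:=R_0+K(t)$. If $z\in\{\pm p_\xi,\pm q_\xi\}$ lies in $\overline{\Omega}_R$, then $\xi\ge\sqrt3|z|>K(t)$. The modulus of $e^{\theta(z')-\theta(z)}$ is $e^{t\gamma(\xi)}$ at $\pm p_\xi$ and $e^{-t\gamma(\xi)}$ at $\pm q_\xi$. Since $\xi^2/2\le\gamma(\xi)\le\xi^2$, Lemma \ref{mlemma} $(b)$ gives in both cases
\begin{align}\label{smalljump}
|m_+(z)-m_-(z)|\le e^{-t|z|^2}|m_-(z')|,\qquad z\in\Sigma\cap\overline\Omega_R.
\end{align}
For a contour $\Gamma$, we write $\|F\|_\Gamma^2:=R\int_\Gamma|F(z)/z|^2|dz|$.

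\begin{lemma}\label{explemma}
There is an absolute constant $C_2\ge2$ such that, with $N:=C_2tR^2$,
$$\|m\|_{S_r}^2+\|m_\pm\|_{\Sigma\cap\Omega_R}^2\le e^{N}\Big(1+\frac AR\Big)\qquad\text{for all }r\ge R.$$
\end{lemma}

\begin{proof}
Let $X:=\|m\|_{S_R}$ and $Y:=(1+A/R)^{1/2}$. All norms below are finite, because $m$ is bounded on $\overline\Omega_R\setminus\Sigma$.

\emph{Step 1.} On $\R\cap\Omega_R$, Lemma \ref{greenlemma} gives $|m|^2dz=2\im G(\lambda)\,d\lambda$. The positive harmonic function $\im G$ dominates the Poisson integral of its boundary values. Hence, by \eqref{Gbound},
$$\int_{R^3<|\lambda|<r^3}\im G(\lambda)\,d\lambda\le2\pi r^3\im G(ir^3)\le C(A+r).$$
Summing over $r=2^jR$, we get $\|m\|_{\R\cap\Omega_R}\le CY$.

\emph{Step 2.} On $\Omega:=\Omega_R\cap\C_+$, let $\kappa(z):=1-2(iR/z)^{1/2}$, with the principal branch. Then $\re\kappa(z')=\re\kappa(z)\le1$. Moreover, $\re\kappa\le0$ on $S_R$ and $\re\kappa\ge\frac12$ on $S_{20R}$. For every $\tau\ge0$, the function $F:=me^{\tau\kappa}$ thus still satisfies \eqref{smalljump}. Cauchy's formula expresses $F/z$ as the sum of an integral over $\partial\Omega$ and an integral of its jump over $\Sigma\cap\Omega$. If $\Gamma$ is $\Sigma\cap\Omega$ (with either boundary value) or $S_r\cap\Omega$, then David's theorem gives
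$$\|F\|_\Gamma\le C\|F\|_{\partial\Omega}+Ce^{-R^2/2}\|F_-\|_{\Sigma\cap\Omega}.$$
Since $R\ge C_0$ is large, the last term can be absorbed. By Step 1, $\|F\|_\Gamma\le C(X+e^\tau Y)$. The lower half-plane is treated in the same way, using $\kappa(-z)$. We conclude that
\begin{align}\label{twoconst}
\|m\|_{S_{20R}}\le C(e^{-\tau/2}X+e^{\tau/2}Y),\qquad\|m\|_{S_r}+\|m_\pm\|_{\Sigma\cap\Omega_R}\le C(X+Y).
\end{align}

\emph{Step 3.} Let $(T_0,T_1,T_2)(\lambda)$ be the first row of the matrix that propagates \eqref{laxmatrix} from $(x,0)$ to $(x,t)$. It is entire, and
$$m(x,t,z)=e^{-i\sqrt3z^2t}\sum_{j=0}^2T_j(P(z))\,(D+z)^jm(x,0,z).$$
Let $R\le|\lambda|^{1/3}\le20R$ and $\lambda\notin i\R$. By Lemma \ref{mlemma} $(a)$, the $3\times3$ matrix with entries $R^{-j}(D+z)^jm(x,0,z)$, where $P(z)=\lambda$, is a small perturbation of a well-conditioned Vandermonde matrix. Hence the quantities $\sum_jR^j|T_j(\lambda)|$ and $\sum_{P(z)=\lambda}|m(x,t,z)|$ agree up to a factor between $e^{-CtR^2}$ and $e^{CtR^2}$. By Cauchy's formula, the maximum of $|T_j|$ on $|\lambda|=R^3$ is at most $C$ times its mean on $|\lambda|=(20R)^3$. Therefore
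\begin{align}\label{doubling}
X\le e^{CtR^2}\|m\|_{S_{20R}}.
\end{align}
Combining \eqref{doubling} with the first inequality in \eqref{twoconst}, where $\tau$ is a large multiple of $tR^2$, we get $X\le\frac12X+e^{CtR^2}Y$. The lemma now follows from the second inequality in \eqref{twoconst}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upperth}]
Let $R_1:=C_3R$, where the absolute constant $C_3>1$ is so large that $|z/R|^4e^{-t|z|^2}\le e^{-N}$ on $\Omega_{R_1}$. This is possible because $tR^2\ge1$. Let $\Lambda:=N^{1/3}R_1$, so that $\Lambda^3=CtR^5$. We have to show that $A\le C\Lambda$, and so we may assume that $A\ge\Lambda$. Lemma \ref{explemma}, \eqref{smalljump}, and the Cauchy--Schwarz inequality then give
\begin{align}\label{hbounds}
\int_{S_{R_1}}|h|\,|dz|\le Ce^NA,\qquad\int_{\Sigma\cap\Omega_{R_1}}|h_+-h_-|\,\Big|\frac zR\Big|^2|dz|\le CA.
\end{align}

Fix $j\in\{1,2,3\}$. On $\mathcal O:=\{\lambda\in\C_+\,|\,|\lambda|>R_1^3\}$, define
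$$\Phi(\lambda):=\frac{H(z_j(\lambda))\,W(\lambda)}{G(\lambda)+iA\Lambda^{-3}},\qquad W(\lambda):=\Big(\frac{\lambda-R_1^3}{\lambda+R_1^3}\Big)^{iN},$$
with the principal branch. We have $|W|=e^{-N\vartheta}$, where $\vartheta$ is the angle under which $[-R_1^3,R_1^3]$ is seen from $\lambda$. Thus $|W|\le1$ on $\mathcal O$, $|W|=e^{-\pi N/2}$ for $|\lambda|=R_1^3$, and $|W|\ge e^{-2}$ for $|\lambda|=\Lambda^3$. Since $\im G\ge0$, the denominator of $\Phi$ has modulus at least $\max\{|G|,A\Lambda^{-3}\}$. Hence $\Phi$ is bounded and analytic on $\mathcal O\setminus i\R$, and $|\Phi|\le2$ on the real part of $\partial\mathcal O$ by Lemma \ref{greenlemma}.

Let $\lambda\in\mathcal O\setminus i\R$ with $|\lambda|=\Lambda^3$. We represent $\Phi(\lambda)$ by Cauchy's formula with the kernel
$$\frac1{2\pi i}\Big(\frac1{s-\lambda}-\frac1{s-\bar\lambda}\Big).$$
On the real axis this is the Poisson kernel, so the real axis contributes at most $2$. On the semicircle $|s|=R_1^3$, the kernel is bounded by $C\Lambda^{-3}$. Since $H\,d\lambda=h\,dz$, the semicircle contributes at most $Ce^{-\pi N/2}e^N\le C$, by \eqref{hbounds}. On the imaginary axis the kernel is bounded by $|\re\lambda|^{-1}$, so the jump contributes at most $C\Lambda^3/|\re\lambda|$, again by \eqref{hbounds}. Thus $|\Phi(\lambda)|\le C\Lambda^3/|\re\lambda|$. Together with \eqref{Gbound} and $\Lambda\le A$, this yields
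$$|H(z)|\le\frac{CA\Lambda^3}{|\re\lambda|\,|\im\lambda|},\qquad z\in S_\Lambda,\quad\lambda=P(z),$$
where the case $\im\lambda<0$ follows from $H^*=H$. On $S_\Lambda$, the function $Q(z):=1-\Lambda^{12}P(z)^{-4}$ has modulus $4\Lambda^{-6}|\re\lambda||\im\lambda|$. Consequently,
$$\int_{S_\Lambda}|hQ|\,|dz|\le CA.$$

Finally, we integrate $z^nhQ$, $n=1,2$, over a large circle and deform the circle to $S_\Lambda$. We have $Q=1+O(z^{-12})$ at infinity and $|Q|\le2$ on $\Omega_\Lambda$. By \eqref{hbounds}, the jumps across $\Sigma$ contribute at most $CAR^n$. In view of \eqref{hexp}, we obtain
$$|u(x,t)|\le CA\Lambda,\qquad|v(x,t)|\le CA\Lambda^2.$$
Since $x$ is arbitrary, either $A^2\le CA\Lambda$ or $A^3\le CA\Lambda^2$. In both cases $A\le C\Lambda$.
\end{proof}

\section{Behavior along rays}\label{raysec}

In this section we prove Theorem \ref{rayth}. For $\lambda\in\C_+$, we expand a solution of \eqref{laxmatrix} as $\Psi=\sum_jy_j(1,z_j,z_j^2)^T$. Along the ray $x=x_0+\zeta t$, we have
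\begin{align}\label{yeq}
\frac{dy}{dt}=\big(\diag(\mu_1,\mu_2,\mu_3)+\mathcal E(t)\big)y,\qquad\mu_j:=i(\zeta z_j+\sqrt3z_j^2).
\end{align}
Here $|\mathcal E|\le C\mathcal J$ locally uniformly in $\lambda$. The constant is also uniform for large $\lambda$, because $\mathcal U_1$ and $\mathcal V_1$ are lower triangular. At $\lambda=\lambda_\xi$,
$$\re(\mu_2-\mu_1)=\gamma(\xi),\qquad\re(\mu_3-\mu_1)=\tfrac12\gamma(\xi)+3\zeta\im p_\xi.$$
Suppose that $\zeta\ge0$. We can then choose a positive continuous function $\eta$ such that both gaps are at least $\gamma(\xi)/4$ on
$$\mathcal N:=\{\lambda_\xi+s\,|\,\xi>1,\ -\eta(\xi)<s<\eta(\xi)\}.$$
When $\mathcal E$ is small compared with the gaps, Lemma \ref{conelemma} singles out a line of \emph{recessive} solutions, which depends analytically on $\lambda$. The idea is that $\psi(p)$ spans this line on both sides of the imaginary axis, and therefore has no jump.

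\begin{proof}[Proof of Theorem \ref{rayth} $(a)$]
Take $\zeta=0$. If $\xi$ is large and $\lambda\in\mathcal N$ is near $\lambda_\xi$, then Lemma \ref{conelemma} applies on $[0,\infty)$ for every $x_0$. A solution of \eqref{lax} that is recessive at $x_0$ satisfies $\max\{|y_2|,|y_3|\}\le\frac12|y_1|$ there for all $t\ge0$. Since $\mathcal U_1$ is bounded, it satisfies
\begin{align}\label{cone}
\max\{|y_2|,|y_3|\}\le|y_1|
\end{align}
for all $t\ge0$ and all $x$ within a fixed distance of $x_0$. So it is recessive at these $x$ too. By iteration, \eqref{cone} holds for all $x\in\R$.

Suppose that $\lambda\notin i\R$, and write this solution as $\sum_jc_j\psi(z_j)$. By Lemma \ref{mlemma} $(a)$, the vector $y$ of $\psi(z_j)$ at $t=0$ equals $e^{iz_jx}$ times a vector uniformly close to the $j$th unit vector. The numbers $\im z_j$ are distinct. If $(c_2,c_3)\ne0$, then the second or the third term dominates at one end of the real line, which contradicts \eqref{cone}. Hence $\psi(p)$ spans the recessive line. Letting $\lambda\to\lambda_\xi$ from both sides, we find that $\psi_+(p_\xi)$ and $\psi_-(p_\xi)$ are proportional. By Lemma \ref{mlemma} $(b)$, $\rho(p_\xi)=0$ and $b(\xi)=0$.
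\end{proof}

\begin{proof}[Proof of Theorem \ref{rayth} $(b)$]
At $t=0$, Volterra equations define the following two solutions for $\lambda\in\C_+$. If $\re\lambda\le0$, let $L\varphi=\lambda\varphi$ with $\varphi\sim e^{ipx}$ at $+\infty$. If $\re\lambda\ge0$, let $L\chi=\bar\lambda\chi$ with $\chi\sim e^{i\bar qx}$ at $-\infty$. The functions $\varphi$ and $\bar\chi$ are analytic in the respective open quadrants and continuous up to the imaginary axis. By \eqref{bdef},
\begin{align}\label{bform}
\langle\varphi,\chi\rangle=b(\xi)P'(q_\xi)\qquad\text{at }\lambda=\lambda_\xi.
\end{align}
The symmetry $(u,v)(x,t)\mapsto(u,-v)(-x,t)$ of \eqref{system} interchanges $\varphi$ and $\chi$ at $\lambda_\xi$, and so it preserves $|b|$. We may therefore assume that $\zeta\ge0$.

Suppose that $\mathcal J(x_0+\zeta t,t)\to0$. Then Lemma \ref{conelemma} applies for large $t$, locally uniformly in $\lambda\in\mathcal N$. It defines a line of recessive solutions of \eqref{lax}, analytic on all of $\mathcal N$. Let $\phi$ denote a local analytic generator of this line.

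Since $K(t)$ is bounded, Theorem \ref{upperth}, Lemma \ref{explemma}, and the mean value inequality give $\sup_x|m(x,t,z)|\le C_ze^{Ct}$ for all large $z\notin\Sigma$, with $C$ independent of $z$. By Lemma \ref{locallemma}, the same holds for $Dm$ and $D^2m$. Along the ray, the vector $y$ of $\psi(p)$ is therefore $O(e^{(\re\mu_1+C)t})$. As $\gamma(\xi)\to\infty$, Lemma \ref{conelemma} shows that $\psi(p)$ is recessive for all large $\lambda\in\mathcal N\setminus i\R$.

For large $\lambda$ with $\re\lambda<0$, we have $\psi(p)=\varphi$ at $t=0$. For large $\lambda$ with $\re\lambda>0$, we have $\langle\psi(p),\chi\rangle=0$, as is seen by letting $x\to-\infty$. By analytic continuation, $\phi$ is proportional to $\varphi$ on the whole left half of $\mathcal N$, and $\langle\phi,\chi\rangle=0$ on the whole right half. On the imaginary axis both statements hold, so \eqref{bform} gives $b\equiv0$.
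\end{proof}

\section{Construction of unstable solutions}\label{dressingsec}

We use the dressing method \cite{ZM1985, BZ2002}, together with a vanishing argument in the spirit of \cite{DTT1982}. Let $O$ be an open disk with $\overline O\subset\C_+$, and let $\mu$ be a complex measure with compact support in $O$. With $\ee$ as in \eqref{thetadef}, define
\begin{align}\label{Kdef}
(\mathcal Kf)(z):=\int\frac{\ee\,f(q)}{z-p}\,d\mu(\lambda)-\int\frac{\bar\ee\,f(\bar p)}{z-\bar q}\,d\bar\mu(\lambda).
\end{align}
This formula uses the values of $f$ on $U:=q(O)\cup\{\overline{p(\lambda)}\,|\,\lambda\in O\}$, which lies in the second and fourth quadrants. The result is analytic outside a compact subset of the open first and third quadrants. By Montel's theorem, $\mathcal K$ is compact on the space $H^\infty(U)$ of bounded analytic functions on $U$.

\begin{lemma}\label{dressinglemma}
The operator $I-\mathcal K$ is invertible for all $(x,t)\in\R^2$. Let $n=1+\mathcal Kn=1+n_1z^{-1}+n_2z^{-2}+\cdots$ and
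$$u=u^\mu:=6Dn_1,\qquad v=v^\mu:=4\sqrt3\big(3Dn_2-\tfrac12un_1-\tfrac i4u_x\big).$$
Then $(u^\mu,v^\mu)$ is a smooth solution of \eqref{system} on $\R^2$, and $u^\mu$ is real.
\end{lemma}

\begin{proof}
Call $f$ \emph{admissible} if $f-\mathcal Kf$ is a polynomial. For such $f$, the integral of $ff^*$ over a loop around $p(\overline O)$ in the first quadrant is $2\pi i\int\ee f(q)f^*(p)\,d\mu$. Its integral over a loop around $q(\overline O)$ in the second quadrant, where $f^*$ is singular, is the negative of this number. So the singularities of $ff^*$ in $\C_+$ make no contribution to contour integrals. By symmetry, the same holds in the lower half-plane. If $f=\mathcal Kf$, then $ff^*=O(z^{-2})$, so $\int_\R|f|^2dz=0$ and $f=0$. Thus $I-\mathcal K$ is invertible, and an admissible function that vanishes at infinity is zero. Taking $f=n$, we also get $n_1+\bar n_1=0$, so $u$ is real.

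Since $P(p)=P(q)$, multiplication by $P(z)$ preserves admissibility. So do the operators $D+z$ and $\partial_t+i\sqrt3z^2$, by \eqref{thetadef} and \eqref{Kdef}. Let $\psi:=e^\theta n$. Then $e^{-\theta}(L-P(z))\psi$ and $e^{-\theta}(\partial_t-B)\psi$ are admissible. By the definitions of $u$ and $v$, they are $O(z^{-1})$, and hence zero. The first-order operator $L_t-[B,L]$ thus annihilates $\psi$ for all large $z$, and so it vanishes.
\end{proof}

The solution depends on $\mu$ only through the integrals of analytic functions. More precisely, let
$$\|\mu\|_O:=\sup\Big\{\Big|\int F\,d\mu\Big|\ \Big|\ F\text{ analytic and }|F|\le1\text{ on }O\Big\}.$$
The norms of $\mathcal K$, of the functionals that give $n_1,n_2$ in terms of $n|_U$, and of each of their derivatives in $x$ and $t$ are bounded by constants times $\|\ee\mu\|_O$. These objects are real-linear in $\mu$. Consequently,
\begin{align}\label{continuity}
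\|\mu_j-\mu\|_O\to0\quad\Longrightarrow\quad u^{\mu_j}\to u^\mu\text{ locally uniformly on }\R^2.
\end{align}

\begin{lemma}\label{breatherlemma}
Every multi-breather is of the form $u^\mu$, and every soliton is a locally uniform limit of such solutions.
\end{lemma}

\begin{proof}
Let $\mu=\sum_jc_j\delta_{\lambda_j}$. Then $n=1+\sum_lw_ln(\mathsf q_l)/(z-\mathsf p_l)$, and the values $n(\mathsf q_l)$ solve a linear system with the matrix $I-\mathsf K$ in \eqref{breather}. Since $\partial_x(e^{i\mathsf q_jx}\mathsf K_{jl}e^{-i\mathsf q_lx})=ie^{i\mathsf q_jx}w_le^{-i\mathsf q_lx}$, we have $\partial_x\ln\det(I-\mathsf K)=-in_1$. So $u^\mu$ is given by \eqref{breather}. For a single atom,
$$\det(I-\mathsf K)=\Big|1+\frac{c_1\ee}{p-q}\Big|^2+\frac{|c_1\ee|^2}{4\im p\im q}.$$
Let $\lambda_1\to P(\zeta/\sqrt3)$, where $|\zeta|>1$, and take $c_1^2=4\im p\im q\to0$. The determinant tends to $1+e^{\pm\sqrt{\zeta^2-1}(x-\zeta t)}$, locally uniformly with all derivatives, and this gives \eqref{soliton}.
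\end{proof}

For $b\in\mathcal D_{\mathcal I}$, define the measure $\mu_b$ on the segment $iJ:=\{\lambda_\xi\,|\,\xi\in\mathcal I\}$ by
$$\int F\,d\mu_b:=\frac i{2\pi}\int_{\mathcal I}F(\lambda_\xi)\,b(\xi)\,\frac{dp_\xi}{d\xi}\,d\xi,$$
and let $(u_b,v_b):=(u^{\mu_b},v^{\mu_b})$. The measures $\mu_b$ are exactly those that have a smooth density on the imaginary axis supported in $iJ$.

\begin{lemma}\label{ublemma}
The pair $(u_b,v_b)$ is a global Schwartz class solution with unstable spectral function $b$. Its initial data tend to $0$ in $\mathcal S(\R)$ as $b\to0$ in $\mathcal D_{\mathcal I}$.
\end{lemma}

\begin{proof}
Let $O\supset iJ$. Since $\ee(\lambda_\xi)=e^{-i\xi x+t\gamma(\xi)}$, integration by parts gives
\begin{align}\label{ibp}
\|\ee\mu_b\|_O\le C_j\|b\|_{C^j}(1+|x|)^{-j}e^{Ct},\qquad t\ge0,\quad j\ge0,
\end{align}
where $C$ does not depend on $j$. Where the right-hand side is small, the Neumann series shows that $\|n-1\|_{H^\infty(U)}$, $u_b$, $v_b$, and all their derivatives obey bounds of the same form. This proves the rapid decay and the last claim. Since $\partial_xv_b=\partial_tu_b$ is real and $v_b$ decays, $v_b$ is real.

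Let $t=0$ and $\xi_0>1$. Let $z=p_{\xi_0+i\epsilon}$, using the analytic continuation of $\xi\mapsto p_\xi$, and let $\epsilon\downarrow0$. In the limit, $e^{izx}n(z)$ solves $L\psi=\lambda_{\xi_0}\psi$. The kernel $\frac{dp_\xi}{d\xi}(z-p_\xi)^{-1}$ equals $(\xi_0+i\epsilon-\xi)^{-1}$ plus a smooth function. Hence, as $|x|\to\infty$, the boundary value of $n$ is
$$1+\frac i{2\pi}\int\frac{e^{-i\xi x}b(\xi)}{\xi_0+i0-\xi}\,d\xi+o(1)=1+\frac{e^{-i\xi_0x}}{2\pi}\int_x^\infty e^{i\xi_0y}\,\hat b(y)\,dy+o(1),$$
where $\hat b(y):=\int e^{-i\xi y}b(\xi)d\xi$. This is $1+o(1)$ at $+\infty$ and $1+b(\xi_0)e^{-i\xi_0x}+o(1)$ at $-\infty$, in agreement with \eqref{bdef}.
\end{proof}

\begin{remark}\label{Lrremark}\upshape
Use Theorem \ref{upperth} for $|x|\le e^{\epsilon t}$ and \eqref{ibp} for $|x|\ge e^{\epsilon t}$. It follows that $\|u_b(\cdot,t)\|_{L^r}=O(e^{\epsilon t})$ for all $\epsilon>0$ and $1\le r\le\infty$.
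\end{remark}

\section{Generic behavior of $u$}\label{genericsec}

We prove Theorem \ref{genericth} by a Baire category argument modeled on the one used for hypercyclic linear operators \cite{GS1991}. Constants may now depend on $\mathcal I$. Let $\gamma_0:=\min_{\mathcal I}\gamma>0$. The first lemma says that an exponentially small change of $b$ produces a prescribed wave at a late time.

\begin{lemma}\label{insertlemma}
Let $b_0\in\mathcal D_{\mathcal I}$, let $k\ge1$, and let $O\supset iJ$. For every large $T$, there are $x_T\in\R$ and a measure $\nu_T$ on $iJ$ with $\|\nu_T\|_O\le e^{-T}$ such that the following holds. For each $\beta\in\mathcal D_{\mathcal I}$, there is a $b\in\mathcal D_{\mathcal I}$ with
$$\|b-b_0\|_{C^k}\le e^{-\gamma_0T/2}\|\beta\|_{C^k},\qquad u_b(x_T+x,T+t)=u^{\mu_\beta+\nu_T}(x,t).$$
\end{lemma}

\begin{proof}
Let $x_T:=e^{\gamma_0T/(4k)}$, let $\ee_T$ be the function $\ee$ at $(x_T,T)$, and put $\nu_T:=\ee_T\mu_{b_0}$. The bound on $\nu_T$ follows from \eqref{ibp} with $j$ large. Let $b:=b_0+e^{i\xi x_T-T\gamma(\xi)}\beta$. Then $\ee_T\mu_b=\mu_\beta+\nu_T$, which gives the identity. The inequality follows from Leibniz's rule.
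\end{proof}

\begin{proof}[Proof of Theorem \ref{genericth} $(b)$]
Let $\nu$ be a measure with compact support in $\C_+$, and let $O$ contain $iJ$ and the support of $\nu$. We claim that $\nu$ can be approximated in $\|\cdot\|_O$ by measures $\mu_\beta$ with $\beta\in\mathcal D_{\mathcal I}$. Map $O$ conformally onto the unit disk, sending the midpoint $\lambda_*$ of $iJ$ to $0$, and expand $F$ in a Taylor series there. The series converges geometrically on the support of $\nu$, uniformly for $|F|\le1$. Hence $\int F\,d\nu$ is uniformly approximated by finite linear combinations of the derivatives $F^{(j)}(\lambda_*)$. Each of these is uniformly approximated by the integral of $F$ against a derivative of a mollifier on $iJ$. This proves the claim.

For $l\ge1$, consider the set of all $b\in\mathcal D_{\mathcal I}$ for which there exist $x_0\in\R$ and $T>l$ with $|u_b(x_0+x,T+t)-u^\nu(x,t)|<1/l$ on $[-l,l]^2$. This set is open by \eqref{continuity}. It is dense by the claim, \eqref{continuity}, and Lemma \ref{insertlemma}. The family of all $u^\nu$ is separable in the topology of locally uniform convergence. We intersect the above sets over all $l$ and over a countable dense subfamily. By Baire's theorem, we obtain a dense $G_\delta$ set of functions $b$ for which every element of the closure of the family is a limit of translates of $u_b$ with $t_n\to\infty$. By Lemma \ref{breatherlemma}, this closure contains all the solutions $\tilde u$ in the statement.
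\end{proof}

For part $(a)$, we need waves of height $N^{2/3}$ generated by functions $\beta$ of size $e^{CN}$. The point is that a huge measure can have a small Cauchy transform near the real axis. Fix $\delta>0$ and a disk $O\supset iJ$ with $\overline O\subset\{\im\lambda>2\delta\}$. Let $\ell:=\R+i\delta$, oriented to the right, and
$$\check\mu(\lambda):=\frac1{2\pi i}\int\frac{d\mu(s)}{\lambda-s}.$$

\begin{lemma}\label{bornlemma}
There are $\epsilon_0,C>0$ with the following property. Let $N\ge1$ and $0<\epsilon\le\epsilon_0$, and let $\mu$ be a measure on $iJ$ such that
\begin{align}\label{muhatbound}
|\check\mu(\lambda)|\le\epsilon N^{-2/3}\min\{1,N^2|\lambda|^{-2}\},\qquad\lambda\in\ell.
\end{align}
Then
$$\Big|u^\mu(0,0)-12\re\int(q-p)\,d\mu\Big|\le C\epsilon^2N^{2/3}.$$
\end{lemma}

\begin{proof}
We differentiate the equation for $n$ and the formula $n_1=\int\ee\,n(q)d\mu-\int\bar\ee\,n(\bar p)d\bar\mu$ with respect to $x$, and then set $x=t=0$. This gives
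\begin{align}
&n-1=\mathcal K1+\mathcal K(n-1),\qquad Dn=(D\mathcal K)1+(D\mathcal K)(n-1)+\mathcal KDn,\label{neq}\\
&Dn_1=\int\big((q-p)n(q)+Dn(q)\big)d\mu+\int\big((\bar q-\bar p)n(\bar p)-Dn(\bar p)\big)d\bar\mu.\label{Dn1}
\end{align}
Here $D\mathcal K$ is obtained from \eqref{Kdef} by inserting the factors $q-p$ and $\bar p-\bar q$. By \eqref{muhatbound}, $\check\mu=O(\lambda^{-2})$ at infinity. Cauchy's theorem therefore gives
\begin{align}\label{deform}
\int F\,d\mu=\int_\ell F\check\mu\,d\lambda
\end{align}
whenever $F$ is analytic in $\C_+$ and $O(|\lambda|^{1/3})$ for $\im\lambda\ge\delta$. The functions $n-1$ and $Dn$ are analytic and $O((1+|z|)^{-1})$ on the closed second and fourth quadrants. We may thus replace $d\mu$ by $\check\mu\,d\lambda$ on $\ell$ in \eqref{neq} and \eqref{Dn1}, provided that $z$ lies on $\Theta:=q(\ell)\cup\{\overline{p(\lambda)}\,|\,\lambda\in\ell\}$.

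Let $r:=|\lambda|^{1/3}$. On $\ell$, the quantities $|p|,|q|$ are comparable to $r$, and $|P'(p)|,|P'(q)|$ are comparable to $r^2$. The curves $p(\ell)$ and $q(\ell)$ are smooth with limiting directions at infinity, so they are regular. Since $d\lambda=P'(p)dp=P'(q)dq$, the function $\mathcal Kf$ is now a Cauchy integral over regular curves whose density is bounded by $Cw|f|$, where
$$w:=r^2|\check\mu|\le\epsilon\min\{1,N^{4/3}r^{-4}\}.$$
For $D\mathcal K$, the weight $w$ is replaced by $rw$. With norms taken with respect to arc length on $\Theta$,
$$\|w\|_\infty\le\epsilon,\quad\|w\|_2\le C\epsilon N^{1/6},\quad\|rw\|_\infty\le\epsilon N^{1/3},\quad\|rw\|_2\le C\epsilon N^{1/2}.$$
By David's theorem, $\mathcal K$ has norm at most $C\epsilon\le\frac12$ on $L^2(\Theta)$. So \eqref{neq} gives $\|n-1\|_2\le C\epsilon N^{1/6}$ and $\|Dn\|_2\le C\epsilon N^{1/2}$. By \eqref{Dn1},
$$\Big|Dn_1-2\re\int(q-p)\,d\mu\Big|\le C\big(\|rw\|_2\|n-1\|_2+\|w\|_2\|Dn\|_2\big)\le C\epsilon^2N^{2/3}.$$
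Since $u^\mu=6Dn_1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genericth} $(a)$]
The upper bound follows from Theorem \ref{upperth} and Lemma \ref{ublemma}. For the lower bound, consider the sets
$$\mathcal G_l^\pm:=\{b\in\mathcal D_{\mathcal I}\,|\,\pm u_b(x,T)>cT^{2/3}\text{ for some }x\in\R\text{ and }T>l\}.$$
They are open by \eqref{continuity}. It is enough to show that they are dense for some $c=c(\mathcal I)>0$.

Fix $b_0\in\mathcal D_{\mathcal I}$ and $k\ge1$. Let $\beta_N$, $C_*$, and $c_*$ be as in Lemma \ref{modellemma}. Let $N$ be large, set $T:=4C_*N/\gamma_0$, and let $\nu_T$ be as in Lemma \ref{insertlemma}. Fix $\beta_0\in\mathcal D_{\mathcal I}$ such that $\mu_{\beta_0}$ has total mass $1$. For a small $\epsilon>0$, put
$$\beta:=\pm\frac{i\epsilon}{2}N^{-2/3}\beta_N-\nu_T(iJ)\beta_0.$$
The measure $\tilde\nu:=\nu_T-\nu_T(iJ)\mu_{\beta_0}$ has total mass zero and $\|\tilde\nu\|_O\le Ce^{-T}$. Its Cauchy transform is therefore $O(e^{-T}|\lambda|^{-2})$ on $\ell$. Hence
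$$\mu:=\mu_\beta+\nu_T=\pm\frac{i\epsilon}2N^{-2/3}\mu_{\beta_N}+\tilde\nu$$
satisfies \eqref{muhatbound} for large $N$. Let $b$ be the function associated to $\beta$ by Lemma \ref{insertlemma}. Lemmas \ref{bornlemma} and \ref{modellemma} give
$$\pm u_b(x_T,T)=\pm u^\mu(0,0)\ge(6c_*\epsilon-C\epsilon^2)N^{2/3}-Ce^{-T}.$$
We fix $\epsilon$ small, depending only on $\mathcal I$. For large $N$, the right-hand side then exceeds $cT^{2/3}$, with $c>0$ independent of $b_0$ and $k$. On the other hand, $\|b-b_0\|_{C^k}\le C_ke^{-2C_*N}e^{C_*N}\to0$ as $N\to\infty$. Thus $\mathcal G_l^\pm$ is dense. Intersecting these sets with the set obtained in part $(b)$ completes the proof of Theorem \ref{genericth}.
\end{proof}

\appendix

\section{Model problems}

The first lemma is a standard invariant cone argument.

\begin{lemma}[Model system needed in Section \ref{raysec}]\label{conelemma}
Consider \eqref{yeq} for $t\ge t_0$. Suppose that $\re(\mu_j-\mu_1)\ge g>0$ for $j=2,3$, and that the entries of $\mathcal E$ are continuous and bounded by $g/100$. The solutions that satisfy \eqref{cone} for all $t\ge t_0$ form a line, and we call them recessive. They satisfy $\max\{|y_2|,|y_3|\}\le\frac12|y_1|$. The line does not change if $t_0$ is increased, and it depends analytically on a parameter if the $\mu_j$ and $\mathcal E$ do. Every other solution satisfies $|y(t)|\ge ce^{(\re\mu_1+g/2)t}$ for some $c>0$.
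\end{lemma}

\begin{proof}
The ratios $\eta_j:=y_j/y_1$, $j=2,3$, obey $\eta_j'=(\mu_j-\mu_1)\eta_j+Q_j(t,\eta)$, where $Q_j$ is a quadratic polynomial in $\eta$. On the unit polydisk, $Q_j$ and its Lipschitz constant are bounded by $g/10$. The solutions that stay in this polydisk are the fixed points of
$$\eta_j(t)=-\int_t^\infty e^{(\mu_j-\mu_1)(t-s)}Q_j(s,\eta(s))\,ds.$$
The contraction principle gives all claims but the last. Where $\max\{|y_2|,|y_3|\}\ge|y_1|$, this maximum has logarithmic derivative at least $\re\mu_1+g-\frac{3g}{100}$. Where equality holds, $|y_1|$ has logarithmic derivative at most $\re\mu_1+\frac{3g}{100}$. So once \eqref{cone} fails, it fails forever, and the last claim follows.
\end{proof}

The measure in the next lemma is a smeared pole of order $2N$. The way in which such a pole acts at distance $N$ is familiar from the large-order limit of multiple-pole NLS solitons \cite{BB2019}.

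\begin{lemma}[Model measure needed in Section \ref{genericsec}]\label{modellemma}
There are constants $C_*,c_*>0$ and functions $\beta_N\in\mathcal D_{\mathcal I}$ such that, for each $k$ and all sufficiently large $N$,
$$\|\beta_N\|_{C^k}\le e^{C_*N},\qquad|\check\mu_{\beta_N}|\le\min\{1,N^2|\lambda|^{-2}\}\ \text{ on }\ell,\qquad\re\int i(q-p)\,d\mu_{\beta_N}\ge c_*N^{4/3}.$$
\end{lemma}

\begin{proof}
Convolving $3N+1$ copies of a mollifier of width $|J|/(3N+1)$, we obtain a smooth probability density $\phi$ supported in $J$ such that $|\phi^{(j)}|\le(CN)^{j+1}$ for $j\le3N$. Let $\mu$ be the measure on $iJ$ given by
$$d\mu(iy):=(w_{2N}(y)-2w_N(y))\,dy,\qquad w_n(y):=\frac{i^{2n-1}y^n\phi^{(n-1)}(y)}{(n-1)!}.$$
By Stirling's formula, the $C^k$-norm of this density is at most $C_kN^{2k}e^{CN}$ for $N\ge k$, with $C$ independent of $k$.

For $s=iy$, let $B_s(\lambda):=\lambda/(\lambda-s)$. Comparing principal parts at $\lambda=s$, we see that
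$$B_s(\lambda)^n-1=\frac1{(n-1)!}\,\partial_s^{n-1}\frac{s^n}{\lambda-s}.$$
Integration by parts therefore gives
$$\check\mu(\lambda)=\frac1{2\pi i}\int_J\big(B_{iy}(\lambda)^N-1\big)^2\phi(y)\,dy.$$
On $\ell$, we have $|B_{iy}|\le1$ because $y>2\delta$. Thus $|B_{iy}^N-1|\le\min\{2,N|B_{iy}-1|\}$, and $|\check\mu|\le C\min\{1,N^2|\lambda|^{-2}\}$ on $\ell$.

Let $\omega:=e^{2\pi i/3}$. For $\im\lambda\ge\delta$, we have $q-p=(\omega-1)\lambda^{1/3}+O(|\lambda|^{-1/3})$, with the principal branch. By \eqref{deform}, the error term contributes $O(N^{2/3})$ to $\int(q-p)d\mu$. For the main term, we integrate by parts again and use
$$\frac{\partial_s^{n-1}s^{n+1/3}}{(n-1)!}=\frac{\Gamma(n+\frac43)}{\Gamma(\frac73)\Gamma(n)}\,s^{4/3}=\frac{(ns)^{4/3}}{\Gamma(\frac73)}(1+o(1)),\qquad n\to\infty.$$
Since $(\omega-1)i^{4/3}=-i\sqrt3$, we arrive at
$$\int i(q-p)\,d\mu=\bigg(\frac{\sqrt3\,(2^{4/3}-2)}{\Gamma(\frac73)}\int_Jy^{4/3}\phi(y)\,dy+o(1)\bigg)N^{4/3}.$$
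The last integral is at least $(2\delta)^{4/3}$. It remains to define $\beta_N$ by $\mu_{\beta_N}=\mu/C$, with $C$ large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC1984} R. Beals and R. R. Coifman, Scattering and inverse scattering for first order systems, \emph{Comm. Pure Appl. Math.} \textbf{37} (1984), 39--90.

\bibitem{BDT1988} R. Beals, P. Deift, and C. Tomei, \emph{Direct and Inverse Scattering on the Line}, Math. Surveys Monogr. 28, Amer. Math. Soc., Providence, RI, 1988.

\bibitem{BB2019} D. Bilman and R. Buckingham, Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schr\"odinger equation, \emph{J. Nonlinear Sci.} \textbf{29} (2019), 2185--2229.

\bibitem{BM2017} G. Biondini and D. Mantzavinos, Long-time asymptotics for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions at infinity and asymptotic stage of modulational instability, \emph{Comm. Pure Appl. Math.} \textbf{70} (2017), 2300--2365.

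\bibitem{BZ2002} L. V. Bogdanov and V. E. Zakharov, The Boussinesq equation revisited, \emph{Phys. D} \textbf{165} (2002), 137--162.

\bibitem{B1872} J. Boussinesq, Th\'eorie des ondes et des remous qui se propagent le long d'un canal rectangulaire horizontal, \emph{J. Math. Pures Appl.} \textbf{17} (1872), 55--108.

\bibitem{C2024} C. Charlier, Blow-up solutions of the ``bad'' Boussinesq equation, arXiv:2405.12210.

\bibitem{CLmain} C. Charlier and J. Lenells, On Boussinesq's equation for water waves, arXiv:2204.02365.

\bibitem{CLV} C. Charlier and J. Lenells, Boussinesq's equation for water waves: asymptotics in sector V, arXiv:2301.10669.

\bibitem{CLres} C. Charlier and J. Lenells, The soliton resolution conjecture for the Boussinesq equation, arXiv:2303.10485.

\bibitem{Da1984} G. David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{17} (1984), 157--189.

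\bibitem{D2008} P. Deift, Some open problems in random matrix theory and the theory of integrable systems, in \emph{Integrable Systems and Random Matrices}, Contemp. Math. 458, Amer. Math. Soc., Providence, RI, 2008, 419--430.

\bibitem{DTT1982} P. Deift, C. Tomei, and E. Trubowitz, Inverse scattering and the Boussinesq equation, \emph{Comm. Pure Appl. Math.} \textbf{35} (1982), 567--628.

\bibitem{GS1991} G. Godefroy and J. H. Shapiro, Operators with dense, invariant, cyclic vector manifolds, \emph{J. Funct. Anal.} \textbf{98} (1991), 229--269.

\bibitem{H1973} R. Hirota, Exact $N$-soliton solutions of the wave equation of long waves in shallow-water and in nonlinear lattices, \emph{J. Math. Phys.} \textbf{14} (1973), 810--814.

\bibitem{K2018} S. Kotani, Construction of KdV flow I. Tau function via Weyl function, arXiv:1803.03056.

\bibitem{L1985} D. S. Lundina, Compactness of the set of reflectionless potentials, \emph{Teor. Funktsi\u{\i} Funktsional. Anal. i Prilozhen.} \textbf{44} (1985), 57--66.

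\bibitem{M1991} V. A. Marchenko, The Cauchy problem for the KdV equation with nondecreasing initial data, in \emph{What Is Integrability?}, Springer, Berlin, 1991, 273--318.

\bibitem{TM1989} M. Tajiri and Y. Murakami, On breather solutions to the Boussinesq equation, \emph{J. Phys. Soc. Japan} \textbf{58} (1989), 3585--3590.

\bibitem{Z1974} V. E. Zakharov, On stochastization of one-dimensional chains of nonlinear oscillators, \emph{Soviet Phys. JETP} \textbf{38} (1974), 108--110.

\bibitem{ZM1985} V. E. Zakharov and S. V. Manakov, Construction of higher-dimensional nonlinear integrable systems and of their solutions, \emph{Funct. Anal. Appl.} \textbf{19} (1985), 89--101.

\end{thebibliography}

\end{document}
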